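\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\LL{\mathcal L}
\newcommand\RR{\mathcal R}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Ground states and least action solutions\\ on Euclidean domains and on finite metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the nonlinear Schr\"odinger equation, the infimum of the action on the Nehari manifold and the infimum on the set of nonzero solutions may be equal or different, attained or not. De Coster, Dovetta, Galant and Serra realized the four resulting alternatives on metric graphs, in two cases with infinitely many edges, and asked whether they occur in $\R^N$. We show that all four occur on smooth domains diffeomorphic to $\R^N$, for every $N\ge2$ and every subcritical power, under both Dirichlet and Neumann conditions. In the Dirichlet case the two levels can be prescribed at will. On a graph with finitely many edges, by contrast, we prove that a least action solution exists as soon as there is any nonzero solution. This proviso is necessary: for powers close to $2$ we construct a finite graph with Kirchhoff conditions that carries no nonzero solution.
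\end{abstract}

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation are usually selected by minimizing the action. On a noncompact space the outcome depends on the class in which one minimizes. Consider
\begin{equation}\label{NLS}
\Delta u+|u|^{p-2}u=\lambda u\quad\text{on }\Omega,\qquad \lambda>0,\quad p>2,
\end{equation}
in one of two settings. In the first, $\Omega$ is a connected metric graph and $\Delta u=u''$. Here $u$ is continuous, its outgoing derivatives add up to zero at each vertex (Kirchhoff conditions), and we set $X=H^1(\Omega)$. In the second, $\Omega$ is a domain (a connected open set) in $\R^N$ and $p<2^*$, where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=2$. Here $X=H^1_0(\Omega)$ (Dirichlet conditions) or $X=H^1(\Omega)$ (Neumann conditions). By a solution we always mean a critical point in $X$ of the action
\[
J_\lambda(u)=\tfrac12\|\nabla u\|_2^2+\tfrac\lambda2\|u\|_2^2-\tfrac1p\|u\|_p^p .
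\]
With the convention $\inf\emptyset=+\infty$, put
\[
c_\lambda(\Omega)=\inf\{J_\lambda(u): u\neq0,\ J_\lambda'(u)u=0\},\qquad
\sigma_\lambda(\Omega)=\inf\{J_\lambda(u): u\neq0,\ J_\lambda'(u)=0\}.
\]

\begin{definition}
A minimizer for $c_\lambda(\Omega)$ is an \emph{action ground state}. A minimizer for $\sigma_\lambda(\Omega)$ is a \emph{least action solution}.
\end{definition}

One has $c_\lambda\le\sigma_\lambda$, and ground states are solutions. This leaves four alternatives, which we label as in \cite{DDGS}:
\begin{itemize}
\item[A1)] $c_\lambda=\sigma_\lambda$ and both are attained;
\item[A2)] $c_\lambda=\sigma_\lambda$ and neither is attained;
\item[B1)] $c_\lambda<\sigma_\lambda$ and only $\sigma_\lambda$ is attained;
\item[B2)] $c_\lambda<\sigma_\lambda$ and neither is attained.
\end{itemize}
The main theorem of \cite{DDGS} states that each of them occurs on some metric graph. The same question in $\R^N$ is raised there and described as out of reach. Moreover, the examples of \cite{DDGS} for A2 and B2 have infinitely many edges, so they say nothing about the finite graphs on which most of the theory is developed. We address both points.

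Our first result describes the Dirichlet problem completely. Let $s_\lambda=c_\lambda(\R^N)$. Extension by zero shows that $s_\lambda\le c_\lambda(\Omega)\le\sigma_\lambda(\Omega)$ for every domain. There is no other restriction.

\begin{theorem}\label{thD}
Let $N\ge2$, $2<p<2^*$, $\lambda>0$ and $s_\lambda\le c\le\sigma<\infty$. Choose A1 or A2 if $c=\sigma$, and B1 or B2 if $c<\sigma$. Then there is a smooth domain $\Omega\subset\R^N$, diffeomorphic to $\R^N$, on which the Dirichlet problem realizes the chosen alternative with
\[
c_\lambda(\Omega)=c,\qquad\sigma_\lambda(\Omega)=\sigma .
\]
For B2 one may also take $\sigma=+\infty$.
\end{theorem}

\begin{theorem}\label{thN}
Let $N\ge2$, $2<p<2^*$ and $\lambda>0$. Each of A1, A2, B1, B2 is realized by the Neumann problem on a smooth domain diffeomorphic to $\R^N$, with $0<c_\lambda\le\sigma_\lambda<\infty$.
\end{theorem}

Call a graph \emph{finite} if it has finitely many edges, half-lines being allowed. Finite graphs behave differently.

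\begin{theorem}\label{thF}
Let $\G$ be a finite metric graph, $p>2$ and $\lambda>0$. For every $M$, the action takes only finitely many values on the solutions with $J_\lambda\le M$. In particular, A2 never occurs on $\G$, and B2 occurs if and only if zero is the only solution.
\end{theorem}

Thus every nonempty class of solutions on a finite graph, for instance the positive or the sign-changing ones, has an element of least action. It is natural to expect that a nonzero solution always exists, which would exclude B2 altogether. This is false.

\begin{theorem}\label{thE}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] For every $p>2$ there is a finite metric graph on which \eqref{NLS} has no positive solution.
\item[(ii)] There is $p_0>2$ such that, for every $p\in(2,p_0)$, there is a finite metric graph on which zero is the only solution of \eqref{NLS}.
\end{itemize}
\end{theorem}

We do not know whether (ii) holds for all $p>2$, and we do not determine all the pairs of levels that are possible under Neumann conditions.

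Let us comment on earlier work. In $\R^N$, case A1 is classical, and the example with $\sigma=+\infty$ rests on the nonexistence argument of Esteban and Lions \cite{EL}. The existence of ground states on unbounded domains is studied, for example, in \cite{dPF}. On disconnected open sets the Dirichlet alternatives are easily produced with balls and a half-space. The difficulty is to connect the pieces without creating solutions of low action, possibly sign-changing and very far away. On finite graphs, criteria for the existence of action ground states are given in \cite{DDGST}, and solutions are classified or constructed for special families in \cite{ACT1,ACT2}. The nonexistence results of \cite{ST} concern prescribed mass and a localized nonlinearity. We know of no earlier result of the type of Theorems \ref{thF} and \ref{thE}.

Our domains are tubes of revolution, made of a chain of \emph{chambers} on the left and a \emph{horn} on the right. Each chamber hosts a solution, found by a doubly constrained minimization in the spirit of \cite{AST,DDGS}. The use of a sequence of better and better sites comes from \cite{DDGS}, and that of thin necks from \cite{Da}. The horn lowers $c_\lambda$, but a quantitative form of the identity of \cite{EL} shows that no solution below a given level can concentrate in it. Theorem \ref{thF} follows from o-minimality, through the Sard-type argument that is standard in that field. Theorem \ref{thE} combines a degenerate bifurcation with a Diophantine choice of the lengths.

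The paper is organized as follows. Section \ref{sec:prel} contains estimates on tubes and Section \ref{sec:gen} the existence result for chambers. Theorems \ref{thD} and \ref{thN} are proved in Section \ref{sec:dom}, Theorem \ref{thF} in Section \ref{sec:fin}, and Theorem \ref{thE} in Section \ref{sec:empty}.

\smallskip
\noindent\textbf{Notation.} By scaling, we take $\lambda=1$ in Sections \ref{sec:prel}--\ref{sec:fin} and drop the index. We write $\|u\|$ for the $H^1$ norm, $\kappa=\frac12-\frac1p$, and $B_a$ for the ball of radius $a$ in $\R^{N-1}$, with $B_\infty=\R^{N-1}$.

\section{Preliminaries}\label{sec:prel}

Let $Q(\Omega)=\inf_{u\in X\setminus\{0\}}\|u\|^2/\|u\|_p^2$ and $\Lambda(q)=\kappa q^{p/(p-2)}$. Then $c(\Omega)=\Lambda(Q(\Omega))$, and every nonzero solution satisfies
\begin{equation}\label{level}
J(u)=\kappa\|u\|^2=\Lambda\big(\|u\|_p^{p-2}\big)=\Lambda\big(\|u\|^2/\|u\|_p^2\big).
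\end{equation}
A \emph{tube} is a domain
\[
\Omega=\{(t,x')\in\R\times\R^{N-1}:|x'|<\rho(t)\}
\]
with a smooth positive \emph{profile} $\rho$. In the Neumann case we always require
\[
r\le\rho\le Ar,\qquad|\rho'|\le\tfrac12,\qquad A=16^{1/(N-1)},
\]
where $r<1/(2A)$ will be fixed later. For an interval $I$, let $\Omega_I=\Omega\cap\{t\in I\}$. Denote by $\|u\|_I$ and $|u|_I$ the $H^1$ and $L^p$ norms on $\Omega_I$, and set
\[
Q_I=\inf\{\|u\|_I^2/|u|_I^2: u\in X,\ |u|_I\ne0\}.
\]

\begin{lemma}\label{unif}
There is $q_0>0$, independent of $\rho$, such that $Q_I\ge q_0$ for every unbounded interval $I$. For every $M$ there is $K$, independent of $\rho$ and $r$, such that $|u|\le K$ for all solutions with $J(u)\le M$ (Dirichlet case) or $J(u)\le Mr^{N-1}$ (Neumann case).
\end{lemma}

\begin{proof}
In the Dirichlet case, extend by zero and use the Sobolev inequalities on $\R^N$ and on a half-space. In the Neumann case, $v(t,y)=u(t,\rho(t)y)$ satisfies $|\nabla v|\le2|\nabla u|$. Hence the Sobolev inequalities of the unit cylinder and half-cylinder transfer to $\Omega$, with the measure $r^{1-N}dx$ and constants independent of $\rho$ and $r$. This gives $q_0$.

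Now fix $\bar p\in(p,2^*)$, and in the Neumann case compute norms with this measure. Testing \eqref{NLS} with truncations of $|u|^{2\gamma-2}u$, $\gamma\ge1$, gives
\[
\big\||u|^\gamma\big\|_{\bar p}^2\le C\gamma\|u\|_p^{p-2}\big\||u|^\gamma\big\|_p^2 .
\]
Moser's iteration yields $K$.
\end{proof}

Solutions on a tube are $C^2$ up to the boundary. Let $\LL=\frac12|\nabla u|^2+\frac12u^2-\frac1p|u|^p$ and, integrating over the slice $B_{\rho(t)}$,
\[
E(t)=\int(|\nabla u|^2+u^2)\,dx',\qquad P(t)=\int|u|^p\,dx',\qquad H(t)=\int\big((\partial_tu)^2-\LL\big)\,dx'.
\]

\begin{lemma}\label{mom}
Every solution satisfies
\begin{equation}\label{Hprime}
H'(t)=\pm\rho'(t)\int_{\partial B_{\rho(t)}}\LL ,
\end{equation}
with the plus sign in the Dirichlet case and the minus sign in the Neumann case. If $y>4$ and $P\le E/2$ on $(0,y)$, there is $t_0\in(\frac y2-1,\frac y2+1)$ such that
\begin{equation}\label{force}
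\liminf_{t\to\infty}\int_{t_0}^tH'\le e^{-y/2}\|u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The field $\partial_tu\,\nabla u-\LL\,e_1$ is divergence free. Its normal component on $\partial\Omega$ is $\LL\nu_1$ in the Dirichlet case and $-\LL\nu_1$ in the Neumann case. This gives \eqref{Hprime}.

The function $Z(t)=\int u\,\partial_tu\,dx'$ satisfies $Z'=E-P$ and $|Z|\le E/2$. For $0<s<y/2$, put $D(s)=\int_{y/2-s}^{y/2+s}E$. Then
\[
\tfrac12D(s)\le Z(\tfrac y2+s)-Z(\tfrac y2-s)\le\tfrac12D'(s),
\]
so $D(1)\le e^{1-y/2}\|u\|^2$. Choose $t_0$ with $E(t_0)\le D(1)/2$. Since $-H\le E/2$ and $H\in L^1(\R)$, we obtain \eqref{force}.
\end{proof}

\section{A general existence result}\label{sec:gen}

\begin{definition}
A bounded interval $I$ is a \emph{$(q,\eta)$-chamber} of a tube if $Q_I\ge q-\eta$ and some nonzero $u\in X$ vanishing outside $\Omega_I$ satisfies $\|u\|^2\le(q+\eta)\|u\|_p^2$.
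\end{definition}

Fix $\bar q>q_0$. Define $\theta\in(0,1)$ by $\theta^{1-2/p}=q_0/(2\bar q)$, put $\eta_0=\min\{q_0/2,\bar q\theta/3\}$, and set
\begin{equation}\label{mI}
m_I=\inf\big\{\|u\|^2/\|u\|_p^2: u\in X\setminus\{0\},\ |u|_I^p\ge(1-\theta)\|u\|_p^p\big\}.
\end{equation}

\begin{proposition}\label{exist}
Let $I$ be a $(q,\eta)$-chamber with $\eta\le\eta_0$ and $q+\eta\le\bar q$. Then $m_I\le q+\eta$, and $m_I$ is attained by a solution $u$. Its action is $\Lambda(m_I)$.
\end{proposition}

\begin{proof}
The bound on $m_I$ is clear. Take a minimizing sequence with $\|u_n\|_p=1$, converging weakly and almost everywhere to $u$. Since $\Omega_I$ is bounded, $|u|_I^p\ge1-\theta$. Thus $a=\|u\|_p^p\in[1-\theta,1]$ and $u$ is admissible. By the Brezis--Lieb lemma \cite{BL},
\[
m_I\ge m_Ia^{2/p}+q_0(1-a)^{2/p},\qquad\text{so that}\qquad q_0(1-a)^{2/p}\le\bar q(1-a).
\]
As $1-a\le\theta$, the choice of $\theta$ forces $a=1$. Hence $u$ is a minimizer.

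If $|u|_I^p=1-\theta$, Lemma \ref{unif} on the two half-lines outside $I$ would give
\[
m_I\ge(q-\eta)(1-\theta)^{2/p}+q_0\theta^{2/p}\ge q-\eta-\bar q\theta+2\bar q\theta>q+\eta .
\]
So the constraint is not active. Then $u$ is a local minimizer of the quotient, and a multiple of $u$ is a solution.
\end{proof}

The next statement applies to all solutions, whatever their sign.

\begin{proposition}\label{lower}
Let $u$ be a nonzero solution and let $(I_k)$ be a sequence of intervals. Assume either that they partition $\R$, or that they partition $(-\infty,0)$ and $P\le E/2$ on $(0,\infty)$. Then, for some $k$,
\[
|u|_{I_k}^{p-2}\ge Q_{I_k},\qquad\text{and hence}\qquad J(u)\ge\Lambda(Q_{I_k}).
\]
\end{proposition}

\begin{proof}
Otherwise $\|u\|_{I_k}^2\ge Q_{I_k}|u|_{I_k}^2>|u|_{I_k}^p$ whenever $u\not\equiv0$ on $\Omega_{I_k}$. In the second case the same strict inequality holds on $(0,\infty)$, unless $u$ vanishes there. Summing, we contradict $\|u\|^2=\|u\|_p^p$.
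\end{proof}

We say that a tube \emph{has a horn} if every solution with $J(u)\le\Lambda(\bar q)$ satisfies $P\le E/2$ on $(0,\infty)$.

\section{Proof of Theorems \ref{thD} and \ref{thN}}\label{sec:dom}

For each boundary condition we fix numbers $q_c\le q_\sigma<\bar q<q^*$. We build $(q,\eta)$-chambers for all $q\in(q_c,q^*)$ and $\eta>0$, and a horn that forces $Q(\Omega)\le q_c$. We then treat the four cases for both conditions at once.

\subsection{Chambers and horns: Dirichlet conditions}

Let $q(L,a)=Q((0,L)\times B_a)$ for $L,a\in(0,\infty]$. This function is nonincreasing and continuous in each variable, by dilations and the density of test functions. It tends to $\infty$ as $L\to0$ or $a\to0$, by the Poincar\'e and interpolation inequalities. For finite $L$ and $a$ it is strictly decreasing in $L$, because minimizers exist and do not vanish in the interior. Also $q(\infty,a)=Q(\R\times B_a)$.

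Given $c\le\sigma<\infty$ as in Theorem \ref{thD}, choose $R\in(0,\infty]$ with $\Lambda(q(\infty,R))=c$, and set
\[
q_c=q(\infty,R),\qquad q_\sigma=\Lambda^{-1}(\sigma),\qquad\bar q=q_\sigma+1,\qquad q^*=\infty .
\]
All our profiles satisfy $\rho<R$, so that $Q(\Omega)\ge q_c$. Every $q>q_c$ equals $q(L,a)$ for some $L<\infty$ and $a<R$.

\begin{lemma}\label{chD}
Given $\delta,\eta'>0$, there is $\eps>0$ with the following property. If $I$ has length $L>4\delta$, $\rho\le a$ on $I$, and $\rho\le\eps$ at the points of $I$ within $\delta$ of its ends, then
\[
Q_I^{-1/2}\le q(L,a)^{-1/2}+\eta'.
\]
\end{lemma}

\begin{proof}
Let $Y\subset\Omega_I$ be the union of the two end pieces. Its measure tends to zero with $\eps$. By H\"older's inequality and the Sobolev inequality on $(0,\delta)\times\R^{N-1}$,
\[
\|u\|_{L^2(Y)}+\|u\|_{L^p(Y)}\le o(1)\|u\|_I\qquad\text{as }\eps\to0 .
\]
Let $\chi(t)$ vanish outside $I$, equal $1$ at distance at least $\delta$ from the complement of $I$, and be affine in between. Then $\chi u\in H^1_0(I\times B_a)$ and $\|\chi u\|\le(1+o(1))\|u\|_I$. Therefore
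\[
|u|_I\le\|\chi u\|_p+\|u\|_{L^p(Y)}\le\big(q(L,a)^{-1/2}+o(1)\big)\|u\|_I .\qedhere
\]
\end{proof}

If in addition $\rho=a$ on the middle part of $I$ of length $L-4\delta$, then $\Omega_I$ contains a cylinder with constant $q(L-4\delta,a)$. Taking $\delta$ and then $\eps$ small, we obtain a $(q(L,a),\eta)$-chamber, whatever the profile outside $I$. Near the ends of $I$ the profile may be any sufficiently small constant, so such chambers can be joined smoothly. Their lengths are bounded below when $q$ is bounded above.

\begin{lemma}\label{hornD}
There are $r_0\in(0,R)$ and an increasing function $h:[1,\infty)\to(0,R)$, with $h(1)<r_0$ and $h(\infty)=R$, such that every tube with $\rho\le r_0$ on $[0,1]$ and $\rho=h$ on $[1,\infty)$ has a horn.
\end{lemma}

\begin{proof}
Let $K$ be given by Lemma \ref{unif} for $M=\Lambda(\bar q)$. By Poincar\'e's inequality on the slices, there is $r_0\in(0,R)$ such that $P(t)\le E(t)/2$ whenever $|u|\le K$ and $\rho(t)\le r_0$.

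\emph{Step 1.} For every finite $a\ge r_0/2$ there is $\nu(a)>0$, nonincreasing in $a$, with the following property. Suppose that $r_0/2\le\rho\le a$ and $|\rho'|,|\rho''|,|\rho'''|\le1$ on $[y-1,y+1]$. If a solution satisfies $|u|\le K$ and $\max_{x'}|u(y,x')|^{p-2}\ge\frac12$, then
\begin{equation}\label{obs}
\int_{y-1}^{y+1}\int_{\partial B_{\rho(t)}}\LL\ge\nu(a).
\end{equation}
Indeed, $\LL=\frac12|\nabla u|^2$ on $\partial\Omega$. Suppose that the integral tends to zero along a sequence, with $y=0$. Along a subsequence the profiles converge in $C^2$. By elliptic estimates the solutions, after straightening, converge in $C^1$ up to the lateral boundary for $|t|\le\frac12$. The limit is nonzero and has zero Cauchy data on the lateral boundary. Extended by zero, it solves $\Delta u=Vu$ in $(-\frac12,\frac12)\times\R^{N-1}$ with $V$ bounded. But a solution of such an equation on a connected set vanishes identically if it vanishes on an open subset \cite[Section 17.2]{Ho}. This is a contradiction.

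\emph{Step 2.} There are $c_1>0$ and a smooth $G:[0,\infty)\to[r_0/2,R)$, with bounded derivatives of orders $1$ to $3$, such that
\[
G(0)=r_0/2,\qquad G(\infty)=R,\qquad G'(s)\ge c_1e^{-s},\qquad\nu(G(s))\ge c_1e^{-s}.
\]
If $R<\infty$, take $G(s)=R-(R-r_0/2)e^{-s}$. If $R=\infty$, take
\[
G(s)=r_0/2+1-e^{-s}+\sum_{j\ge1}\beta(s-s_j).
\]
Here $\beta$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The numbers $s_j>0$ satisfy $s_{j+1}\ge s_j+1$ and $e^{-s_j}\le\nu(r_0/2+1+j)$.

\emph{Step 3.} Let $h(t)=G(t/T)$ with $T$ large, and define $s_0>0$ by $G(s_0)=r_0$. Suppose that a solution with $J(u)\le\Lambda(\bar q)$ has $P(t)>E(t)/2$ for some $t>0$, and let $y$ be the infimum of such $t$. Then $y\ge s_0T$ and $\max_{x'}|u(y,x')|^{p-2}\ge\frac12$. Since $H'\ge0$ on $(1,\infty)$, \eqref{Hprime}, \eqref{obs} and \eqref{force} give
\[
\frac{c_1^2}{T}\,e^{-2(y+1)/T}\le\int_{y-1}^{y+1}H'\le\frac{\Lambda(\bar q)}{\kappa}\,e^{-y/2}.
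\]
For $T$ large this fails for all $y\ge s_0T$.
\end{proof}

Such a tube contains a translate of every compact subset of $\R\times B_R$, so $Q(\Omega)\le q_c$.

\subsection{Chambers and horns: Neumann conditions}

Let $\phi$ be the positive even solution on $\R$. Let $\mu$ be the action of $\phi(t)$ on $\R\times B_r$, which is a fixed multiple of $r^{N-1}$. The following fact is of a known type; compare \cite{BW}.

\begin{lemma}\label{thin}
If $r$ is small and $a\in[r,Ar]$, every nonzero solution on $\R\times B_a$ with $J(u)\le16\mu$ is a translate of $\pm\phi(t)$. Consequently $c(\R\times B_a)=\mu(a/r)^{N-1}$.
\end{lemma}

\begin{proof}
Let $\bar u(t)$ be the mean of $u$ on the slice. Testing with $u-\bar u$ and using Lemma \ref{unif}, we get
\[
\|\nabla_{x'}u\|_2^2\le(p-1)K^{p-2}\|u-\bar u\|_2^2 .
\]
For small $r$, Poincar\'e's inequality gives $u=\bar u$, which proves the first claim. The second follows because $c(\R\times B_a)$ is attained, by concentration-compactness and translation invariance.
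\end{proof}

Fix such an $r$, and define $q_c,q_\sigma,\bar q,q^*$ by
\[
\Lambda(q_c)=\mu,\qquad\Lambda(q_\sigma)=2\mu,\qquad\Lambda(\bar q)=4\mu,\qquad\Lambda(q^*)=8\mu .
\]
Given $q\in(q_c,q^*)$, let $a\in(r,Ar)$ satisfy $Q(\R\times B_a)=q$. Take a smooth $G_q:[0,1]\to[a,Ar]$ equal to $Ar$ near $0$ and $1$, and equal to $a$ near $\frac12$.

\begin{lemma}\label{chN}
For every $\eta>0$ and all large $L$, the profile $G_q(t/L)$ makes $I=(0,L)$ a $(q,\eta)$-chamber.
\end{lemma}

\begin{proof}
A cut-off of $\phi(t-L/2)$ provides the test function. For the lower bound, write $1=\sum\chi_j(t)^2$ on $I$, where the $\chi_j$ have supports of length at most $2\sqrt L$ and $\sum(\chi_j')^2\le C/L$. Then, as $L\to\infty$,
\[
\sum_j\|\chi_ju\|_I^2\le(1+o(1))\|u\|_I^2 .
\]
Over each support the tube is, up to a bi-Lipschitz distortion $1+o(1)$, a cylinder of radius at least $a$. The supports that reach the ends of $I$ lie in half-cylinders of radius $Ar$. By even reflection, the constant of these half-cylinders is at least $q^*$. Hence $\|\chi_ju\|_I^2\ge(q-o(1))|\chi_ju|_I^2$ for all $j$. Finally, $\sum|\chi_ju|_I^2\ge|u|_I^2$ by the triangle inequality in $L^{p/2}$.
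\end{proof}

Next let $G:[0,\infty)\to(r,Ar]$ be smooth and nonincreasing, equal to $Ar$ near $0$, with
\[
G(s)=r+\big(8^{1/(N-1)}-1\big)re^{1-s}\qquad\text{for }s\ge1.
\]

\begin{lemma}\label{hornN}
For large $T$, every tube with $\rho(t)=G(t/T)$ for $t\ge0$, and $|\rho'|,|\rho''|,|\rho'''|\le1/T$ for $t\le0$, has a horn.
\end{lemma}

\begin{proof}
Call $t>0$ \emph{active} if $\max_{x'}|u(t,x')|^{p-2}>\frac12$. It suffices to show that solutions with $J\le4\mu$ have no active points. Suppose that this fails for a sequence of tubes and solutions with $T\to\infty$.

Translate each solution so that an active point, or a limit of active points, is at the origin. By elliptic estimates, a subsequence converges locally in $C^1$ up to the boundary, after straightening. The limit is a nonzero solution on a cylinder, with action at most $4\mu$. By Lemma \ref{thin} it is a translate of $\pm\phi$, and the radius is at most $4^{1/(N-1)}r$. For such a function $\LL=(\phi')^2\ge0$.

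The translation points were arbitrary. Hence, if $y$ is the infimum of the active points, the following holds along the sequence, with constants $c_2,c_3>0$:
\begin{itemize}
\item $y>T+1$;
\item $\int_{y-1}^{y+1}\int_{\partial B_{\rho(t)}}\LL^+\ge c_2$;
\item $\LL\ge-o(1)$ and $P\ge c_3$ on the active slices, so that the set of active points has bounded measure.
\end{itemize}
On the other slices $\LL\ge0$. Moreover $\rho'\le0$ on $(0,\infty)$, and $|\rho'|$ decreases on $(T,\infty)$. By \eqref{Hprime}, for $0<t_0<y-1$ and $t>y+1$,
\[
\int_{t_0}^tH'\ge\big(c_2-o(1)\big)|\rho'(y)|\ge\frac{c_4}{T}\,e^{-y/T}
\]
with $c_4>0$. Since $y>T\to\infty$, this contradicts \eqref{force}.
\end{proof}

Cut-offs of $\phi$ moving to $+\infty$ show that $Q(\Omega)\le q_c$ for these tubes. We fix $T$ first, and then take the chambers so long that the hypothesis on $t\le0$ holds.

\subsection{Case A1: $c=\sigma$, attained}

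On a ball, ground states exist under both boundary conditions. As the radius grows, the Dirichlet level decreases continuously from $+\infty$ to $c(\R^N)$. The remaining level $c(\R^N)$ is attained on $\R^N$.

\subsection{Case A2: $c=\sigma$, not attained}

Let $\eta_k\downarrow0$ with $\eta_1$ small. Fill $(-\infty,0)$ with consecutive $(q_c+2\eta_k,\eta_k)$-chambers $I_k$, and extend the profile evenly. Each chamber has $Q_{I_k}>q_c$. Summing over the chambers gives $Q(\Omega)\ge q_c$, and Proposition \ref{lower} gives $J(u)>\Lambda(q_c)$ for every nonzero solution. Proposition \ref{exist} provides nonzero solutions with $J\le\Lambda(q_c+3\eta_k)$. Therefore $c(\Omega)=\sigma(\Omega)=\Lambda(q_c)$, and this level is not attained.

\subsection{Case B1: $c<\sigma$, $\sigma$ attained}

Here $q_c<q_\sigma$. Put the horn on $(0,\infty)$. Fill $(-\infty,0)$ with a $(q_\sigma,\eta)$-chamber $I_1$, followed by chambers with $Q_{I_k}>\bar q$ for $k\ge2$. If $\eta$ is small, Proposition \ref{exist} gives a solution at level $\Lambda(m_{I_1})\le\Lambda(q_\sigma+\eta)$.

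Let $u$ be any nonzero solution with $J(u)\le\Lambda(q_\sigma+\eta)$. Proposition \ref{lower} can only hold with $k=1$, so
\[
q_\sigma-\eta\le Q_{I_1}\le|u|_{I_1}^{p-2}\le\|u\|_p^{p-2}\le q_\sigma+\eta .
\]
For small $\eta$ it follows that
\begin{equation}\label{half}
|u|_{I_1}^p\ge(1-\theta/2)\|u\|_p^p .
\end{equation}
Thus $u$ is admissible in \eqref{mI}, and $J(u)\ge\Lambda(m_{I_1})$. We conclude that $\sigma(\Omega)=\Lambda(m_{I_1})$ is attained, and that $m_{I_1}\ge Q_{I_1}>q_c\ge Q(\Omega)$. This is B1.

In the Dirichlet case $c(\Omega)=c$, and it remains to arrange that $m_{I_1}=q_\sigma$. Write $q_\sigma=q(L,a)$ with $a<R$. Choose $L_-<L<L_+$ with $|q(L_\pm,a)-q_\sigma|<\eta/2$. Let the first chamber have radius $a$ and length $\tau\in[L_-,L_+]$, varying only the length of its straight part. By Lemma \ref{chD}, we can fix $\delta$ and $\eps$ so that all these are $(q_\sigma,\eta)$-chambers and
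\[
Q_{I_1}>q_\sigma\ \text{ for }\tau=L_-,\qquad q(L_+-4\delta,a)<q_\sigma .
\]
Then $m(\tau):=m_{I_1}$ satisfies $m(L_-)>q_\sigma>m(L_+)$.

The tubes for $\tau$ and $\tau'$ are related by an affine stretching of the straight part. It changes all the integrals in \eqref{mI} by factors that tend to $1$ as $\tau'-\tau\to0$. By \eqref{half}, it maps a minimizer for either tube to a competitor for the other. Hence $m$ is continuous and takes the value $q_\sigma$.

\subsection{Case B2: $c<\sigma$, neither attained}

Again $q_c<q_\sigma$. Put the horn on $(0,\infty)$ and fill $(-\infty,0)$ with $(q_\sigma+2\eta_k,\eta_k)$-chambers, where $\eta_k\downarrow0$ and $\eta_1$ is small. A nonzero solution either has $J>\Lambda(\bar q)$ or is subject to Proposition \ref{lower}. In both cases $J>\Lambda(q_\sigma)$. Proposition \ref{exist} provides nonzero solutions with $J\le\Lambda(q_\sigma+3\eta_k)$. So $\sigma(\Omega)=\Lambda(q_\sigma)$ is not attained. Moreover $c(\Omega)\le\Lambda(q_c)<\sigma(\Omega)$, with $c(\Omega)=c$ in the Dirichlet case.

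Finally, for $\sigma=+\infty$ we argue as in \cite{EL}. Take $\rho'>0$ on $\R$ with $\rho(\infty)=R$, so that $c(\Omega)=c$. For any solution, $H$ is integrable and nondecreasing, hence zero. By \eqref{Hprime}, $\nabla u=0$ on $\partial\Omega$, and $u=0$ by unique continuation. This completes the proof of Theorems \ref{thD} and \ref{thN}. \qed

\section{Proof of Theorem \ref{thF}}\label{sec:fin}

Consider the smallest family of subsets of the spaces $\R^d$ that is closed under Boolean operations, products and projections, and contains
\begin{itemize}
\item the algebraic sets and the graph of $\exp$;
\item the graphs of the restrictions to compact boxes of functions analytic near those boxes.
\end{itemize}
Its members, and the maps whose graphs belong to it, are called \emph{definable}. For instance, $t\mapsto|t|^{p-2}$ is definable. The family is o-minimal \cite{vdDM1}. Consequently, every definable set is a finite union of connected $C^1$ submanifolds \cite[Section 4]{vdDM2}.

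Let $\Phi_x$ be the flow of $u''=u-|u|^{p-2}u$ in the plane $(u,u')$. It preserves $\mathcal H=\frac12(u')^2-\frac12u^2+\frac1p|u|^p$. The flow need not be analytic, but the following holds.

\begin{lemma}\label{def}
For all $\ell,h>0$, the restriction of $\Phi_\ell$ to the compact invariant set $\{\mathcal H\le h\}$ is definable.
\end{lemma}

\begin{proof}
By composition, it suffices to consider small $\ell$.

First take initial data $(0,\eta)$, with $\eta$ bounded. For $s\in[0,1]$ write $u(xs)=\eta xs\,v(s)$. The equation becomes
\[
v(s)=1+\int_0^s\Big(1-\frac zs\Big)\big(\alpha z\,v(z)-\beta z^{p-1}v(z)^{p-1}\big)\,dz,\qquad\alpha=x^2,\quad\beta=x^2|\eta x|^{p-2}.
\]
The map $v\mapsto v^{p-1}$ is analytic near $1$ in $C[0,1]$. By the implicit function theorem, $v$ is analytic in $(\alpha,\beta)$ near $(0,0)$. Hence
\[
u(x)=\eta x\,h_0(\alpha,\beta),\qquad u'(x)=\eta\,h_1(\alpha,\beta),
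\]
with $h_0,h_1$ analytic near $(0,0)$. So $(x,\eta)\mapsto\Phi_x(0,\eta)$ is definable for $|x|\le2x_0$, with some $x_0>0$.

On $\{\mathcal H\le h\}$ the equation reads $u''=Vu$ with $V$ bounded. Hence there is $D$ such that $u$ has a zero in $[-x_0,x_0]$ whenever $|u'(0)|>D|u(0)|$. Such data are of the form $\Phi_x(0,\eta)$ with $|x|\le x_0$, and their image is $\Phi_{x+\ell}(0,\eta)$. Thus $\Phi_\ell$ is definable on this region for $\ell\le x_0$.

The remaining nonzero data are $(t,\zeta t)$ with $t\ne0$ and $|\zeta|\le D$. Then $u=tw$, where
\[
w''=w-|t|^{p-2}w^{p-1},\qquad w(0)=1,\quad w'(0)=\zeta .
\]
For small $\ell$ we have $w>\frac12$ on $[0,\ell]$. So $w(\ell)$ and $w'(\ell)$ are analytic functions of $(\zeta,|t|^{p-2})$ near a compact box, and $\Phi_\ell$ is definable here too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thF}]
Describe a solution by its data $\xi_e=(u_e(0),u_e'(0))$ at the initial point of each edge $e$. If $J(u)\le M$, then $u$ is bounded in $H^1$, hence in $C^2$ on each edge. So $\mathcal H(\xi_e)\le h$ for all $e$, with some $h=h(M)>0$.

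Let $Z$ be the set of all $\xi=(\xi_e)$ with $\mathcal H(\xi_e)\le h$ that define a solution $u_\xi$. The conditions on $\xi$ are the following: $\mathcal H(\xi_e)=0$ on the half-lines, and the vertex conditions, which are linear in the $\xi_e$ and the $\Phi_{|e|}(\xi_e)$. By Lemma \ref{def}, $Z$ is definable. Split $Z$ according to the set of half-lines on which $\xi_e=0$, and decompose each part into finitely many connected $C^1$ submanifolds.

On each of these, the map $\xi\mapsto u_\xi\in H^1(\G)$ is $C^1$. On the bounded edges this is the $C^1$ dependence on initial data. On a half-line, $u_\xi$ is either identically zero or $\pm\phi(\cdot+a)$, where $\phi$ is the positive even solution on $\R$, the sign is fixed, and $a$ is a $C^1$ function of $\xi_e$. Since $J'(u_\xi)=0$, the function $\xi\mapsto J(u_\xi)$ has zero differential, and is therefore constant on each submanifold. So $J$ takes finitely many values on $Z$.

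It follows that $\sigma(\G)$ is attained whenever it is finite. As $c(\G)$ is always finite, the remaining assertions follow.
\end{proof}

\section{Proof of Theorem \ref{thE}}\label{sec:empty}

\subsection{The graph}

Put $\eps=p-2$. Replacing $u(x)$ by $\lambda^{-1/\eps}u(x/\sqrt{\eps\lambda})$, we reduce \eqref{NLS} to
\[
u''+f(u)=0,\qquad f(u)=u\,\frac{|u|^\eps-1}{\eps}.
\]
Fix $\bar\eps\ge\max\{1,\eps\}$, with $\bar\eps=1$ for part (ii). All estimates are uniform in $\eps\in(0,\bar\eps]$. In compactness arguments we also allow the limit $\eps=0$, where $f(u)=u\log|u|$. In this section $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $\bar\eps$, unless stated otherwise.

The function $f$ is uniformly $\frac12$-H\"older on $[-3,3]$ and strictly convex on $[0,\infty)$. Moreover
\begin{equation}\label{R}
\RR(t):=f(t)-(t-1)=\tfrac{1+\eps}2(t-1)^2+O(|t-1|^3)\qquad\text{as }t\to1 .
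\end{equation}
Let $F(u)=\int_0^uf$. On a half-line, every solution satisfies
\begin{equation}\label{hl}
|u|\le b:=(1+\eps/2)^{1/\eps}<2,\qquad|u'|=g(u):=\sqrt{-2F(u)}\le g(1)=p^{-1/2}.
\end{equation}

We use four parameters, chosen in this order: a large integer multiple $\gamma$ of $\sqrt2$, a small $\ell$, a large integer $n$, and a large $W$. Set
\[
\ell_1=\ell,\qquad\ell_2=\ell/\gamma,\qquad\alpha_i=\frac{\sin\ell_i}{\sin\ell_1+\sin\ell_2},\qquad\delta=W^{-2}.
\]
Note that $\alpha_1+\alpha_2=1$ and $\alpha_2/\alpha_1\le2/\gamma\le\frac13$. The graph $\G$ consists of:
\begin{itemize}
\item two vertices $v_1,v_2$, the \emph{hubs}, joined by a \emph{bridge} of length $1/W$;
\item $n$ \emph{connectors}, the $j$-th being formed by a vertex $z_j$ joined to $v_1$ and $v_2$ by edges of lengths $\ell_1$ and $\ell_2$;
\item $\lfloor W^3/\alpha_i\rfloor$ \emph{pendants} (terminal edges) at $v_i$, with lengths in $[\delta,\delta+\delta^2]$;
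\item one half-line at each of $v_1,v_2,z_1,\dots,z_n$.
\end{itemize}
By \eqref{hl}, every solution satisfies $|u|\le b$ at all non-terminal vertices. We write $t_i=u(v_i)$. Call a bounded edge $e$ \emph{quiet} if $|u|\le3$ on $e$, and \emph{excited} otherwise. On a quiet edge, $|u''|\le C$ and $|u'|\le C/|e|$.

The pendants act as large masses at the hubs. This forces $(t_1,t_2)$ close to a solution of a system of two equations, whose nonzero solutions are degenerate. The connectors then perturb the system in the direction in which these solutions disappear.

\subsection{Solutions with quiet edges only}

\begin{lemma}\label{dimer}
If $\gamma$ is large, then for every $\eps\in[0,\bar\eps]$ the only solutions in $[-b,b]^2$ of
\begin{equation}\label{dim}
f(t_1)=\alpha_1(t_1-t_2),\qquad f(t_2)=\alpha_2(t_2-t_1)
\end{equation}
are $(0,0)$ and $\pm(1,1)$.
\end{lemma}

\begin{proof}
Otherwise, as $\alpha_2\to0$, a sequence of other solutions converges, together with $\eps$, to a solution of $f(t_2)=0$, $f(t_1)=t_1-t_2$. On $[-b,b]\setminus\{0\}$ we have $f(t)/t\le\frac12$. So $t_2=0$ forces $t_1=0$. If $t_2=1$, then $\RR(t_1)=0$. This forces $t_1=1$, since $\RR\ge1$ on $[-b,0]$ and $f$ is strictly convex on $[0,b]$. Up to sign, the limit is therefore $(0,0)$ or $(1,1)$.

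Near $(0,0)$, the identity $\sum t_if(t_i)/\alpha_i=(t_1-t_2)^2$ forces $t_1=t_2=0$, because $tf(t)<0$ for $0<|t|<1$. Near $(1,1)$, the identity $\sum f(t_i)/\alpha_i=0$ gives $|t_2-1|\le\frac12|t_1-1|$. Subtracting the two equations gives $\RR(t_1)=\RR(t_2)$. By \eqref{R}, $t_1=t_2=1$. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{conn}
Let $\eps\in[0,\bar\eps]$. Let $u$ solve the equation on the two edges of a connector with middle vertex $z$. Assume that $|u|\le3$, and that the two outgoing derivatives at $z$ add up to $\pm g(u(z))$. Then every value of $u$ is within $O(\ell)$ of a convex combination of $t_1$ and $t_2$. If $\ell$ is small and $t_1=t_2=1$, the outgoing derivatives $d_i$ at $v_i$ satisfy
\[
\alpha_1d_1-\alpha_2d_2\ge\beta,
\]
where $\beta>0$ depends only on $\bar\eps,\gamma,\ell$.
\end{lemma}

\begin{proof}
The condition at $z$ reads $\sum_i(t_i-u(z))/\ell_i=O(1)$, and $|u''|\le C$. This gives the first claim.

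For the second, let $w=u-1=O(\ell)$ and $\zeta=w(z)$, and measure $x$ from $v_i$. Since $|w''|\le C|w|$ and $w(0)=0$, on the $i$-th edge we have
\[
w(x)=\frac{\zeta x}{\ell_i}\big(1+O(\ell^2)\big),\qquad w'(x)=\frac{\zeta}{\ell_i}\big(1+O(\ell^2)\big).
\]
As $g(1+\zeta)\ge c$, the condition at $z$ gives $|\zeta|\ge c\ell_2$. Multiply $w''+w+\RR(u)=0$ by $\sin(\ell_i-x)$ and integrate. By \eqref{R},
\[
d_i\sin\ell_i=\zeta+\int_0^{\ell_i}\RR(u)\sin(\ell_i-x)\,dx=\zeta+\frac{1+\eps}{24}\,\zeta^2\ell_i^2\big(1+O(\ell)\big).
\]
Hence $d_1\sin\ell_1-d_2\sin\ell_2\ge c\,\ell_2^2\ell^2$, and the claim follows.
\end{proof}

We choose $n>1/\beta$.

\begin{proposition}\label{quiet}
If $\ell$ is small and $W$ is large, then for every $\eps\in(0,\bar\eps]$ and all admissible lengths of the pendants, a solution whose bounded edges are all quiet vanishes identically.
\end{proposition}

\begin{proof}
Suppose that there are nonzero solutions of this kind along a sequence $W\to\infty$. We may assume that $\eps$, $t_1$, $t_2$ converge. Constants may now depend on $\gamma,\ell,n$.

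On a pendant $e$ at $v_i$ we have $u=t_i+O(\delta^2)$. The outgoing derivative at $v_i$ is thus $\int_ef(u)=|e|\,(f(t_i)+O(\delta))$. The total length of the pendants at $v_i$ is $W/\alpha_i+O(1/W)$. Let $S_i=O(1)$ be the sum of the outgoing derivatives at $v_i$ along the connectors and the half-line. The Kirchhoff conditions at the hubs become
\begin{equation}\label{hub}
\begin{aligned}
\frac W{\alpha_1}f(t_1)+W(t_2-t_1)+S_1&=O(1/W),\\
\frac W{\alpha_2}f(t_2)+W(t_1-t_2)+S_2&=O(1/W).
\end{aligned}
\end{equation}
By Lemma \ref{dimer}, up to a change of sign, $(t_1,t_2)$ tends to $(1,1)$ or to $(0,0)$.

\emph{The limit is $(1,1)$.} Adding the equations \eqref{hub} gives $|t_2-1|\le\frac12|t_1-1|+O(1/W)$. By \eqref{R}, $\RR(t_2)\le\RR(t_1)+O(W^{-2})$. Now multiply the equations by $\alpha_1$ and $-\alpha_2$ and add:
\[
W\big(\RR(t_1)-\RR(t_2)\big)+\alpha_1S_1-\alpha_2S_2=O(1/W).
\]
Hence $\limsup(\alpha_1S_1-\alpha_2S_2)\le0$. On the other hand, along a subsequence the solutions converge in $C^1$ on the edges of each connector. Lemma \ref{conn} and \eqref{hl} then give $\liminf(\alpha_1S_1-\alpha_2S_2)\ge n\beta-1>0$, a contradiction.

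\emph{The limit is $(0,0)$.} Let $T$ be the maximum of $|u|$ on the bounded edges. Then $T>0$ by \eqref{hl}, and $T\le\frac12$ by Lemma \ref{conn} if $\ell$ is small. So $|u|$ is convex on each bounded edge.

For $0<t\le\frac12$ put $L(t)=(1-t^\eps)/\eps$. Then $|f(t)|=tL(t)$ and $g(t)^2=t^2(L(t)+t^\eps/p)$. Also $L(t)\ge c$ and $L(t)\le L(t/2)\le L(t)+t^\eps\log2\le2L(t)$. Therefore $g$ is increasing on $[0,\frac12]$, and
\begin{equation}\label{gs}
ct\le g(t)\le C|f(t)|,\qquad\tfrac14g(t)^2\le g(t/2)^2\le\tfrac12g(t)^2 .
\end{equation}
Recall that $(u')^2-g(u)^2$ is constant on each bounded edge. Let $t=\max_i|t_i|$.

Suppose first that $t\ge T/2$. We may assume that $t=t_i>0$. On a pendant at $v_i$, $u$ is positive and decreases towards the tip. If the value at the tip is at most $t/2$, the outgoing derivative at $v_i$ is at most $-g(t)/\sqrt2$. Otherwise it equals $\int f(u)\le-c\delta g(t)$. So the pendants contribute at most $-cWg(t)$ to the Kirchhoff condition at $v_i$. By convexity, the bridge contributes at most $0$, and the connectors at most $nT/\ell_2\le Cg(t)$. The half-line contributes at most $g(t)$. For large $W$ the sum is negative, which is impossible.

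Suppose now that $t<T/2$. Then, up to sign, $u(z_j)=T$ for some $j$. Each of the two bounded edges at $z_j$ has outgoing derivative $d<0$ with $d^2\ge g(T)^2-g(T/2)^2\ge g(T)^2/2$. The half-line contributes at most $g(T)<\sqrt2\,g(T)$. So the Kirchhoff condition at $z_j$ fails.
\end{proof}

\subsection{Excited edges}

For $\omega\ge1$ let
\[
a(\omega)=b(1+\eps\omega^2)^{1/\eps},\qquad y(\omega)=\omega\,a(\omega).
\]
One checks that $2F(a)=y^2$. So the periodic solution of amplitude $a(\omega)$ has slope $\pm y(\omega)$ at its zeros. The substitution $u=as$ shows that its quarter period is
\[
\tau(\omega)=\int_0^1\frac{ds}{\sqrt{(1-s^p)(\omega^2+j(s))}},\qquad j(s)=\frac{s^2(1-s^\eps)}{\eps(1-s^p)}\in[0,1].
\]
Consequently
\begin{equation}\label{tau}
\tau\asymp\omega^{-1},\qquad-\tau'\asymp\omega^{-2},\qquad\omega^{-1}\le y'/y\le3\omega,\qquad\text{and}\quad y\ge\omega^3\ \text{ if }\eps\le1 .
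\end{equation}

\begin{lemma}\label{exc}
Let $\ell$ be small, $W\ge1/\ell$, and let $e$ be an excited edge. Then $a_e:=\max_e|u|=a(\omega_e)$ for some $\omega_e\ge1$, and $a_e\to\infty$ uniformly as $|e|\to0$. With $y_e=y(\omega_e)$, there is an integer $m_e\ge1$ such that
\begin{equation}\label{quant}
|e|=m_e\tau(\omega_e)+O(1/y_e),\qquad\omega_e\asymp m_e/|e|,\qquad y_e\ge c\,a_e/|e| .
\end{equation}
The outgoing derivative at a non-terminal end of $e$ is $\pm y_e+O(1/y_e)$. The sign is $+$ if $u>0$.
\end{lemma}

\begin{proof}
The maximum $a_e>3$ is attained at a critical point of $u$, and $|u|<2$ at one end. So $1\le|e|^2\max_{[0,a_e]}|f|$, which gives the first claim.

Where $|u|\le2$ we have $(u')^2=y_e^2+O(1)$. Hence each non-terminal end lies within $O(1/y_e)$ of a zero of the periodic extension of $u$. A terminal end is a critical point. Zeros and critical points alternate at distance $\tau(\omega_e)$, and $e$ contains a critical point. This gives the first relation in \eqref{quant}. The others follow from $1/y_e=1/(a_e\omega_e)=o(\tau(\omega_e))$. Finally, a positive solution must increase from a non-terminal end in order to reach the value $a_e$.
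\end{proof}

We use two consequences of \eqref{quant}. At $z_j$, the half-line and a quiet edge contribute $O(\gamma/\ell)$ to the Kirchhoff condition. For small $\ell$, this is much less than $y_e$ for an excited edge $e$ at $z_j$. At a hub, if the connectors are quiet, the half-line and all the quiet edges together contribute $O(W)$, with a constant depending on $\gamma,\ell,n$. For large $W$, this is much less than $y_e$ for an excited bridge or pendant. Thus, first at the $z_j$ and then at the hubs, an excited edge must be balanced by another excited edge with outgoing derivative of the opposite sign.

\begin{proof}[Proof of Theorem \ref{thE}(i)]
For a positive solution, all excited edges have positive outgoing derivatives. So no edge is excited, and Proposition \ref{quiet} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}(ii)]
By Proposition \ref{quiet}, it suffices to choose the lengths of the pendants so that no solution has an excited edge.

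\emph{Step 1: the connectors are quiet.} Otherwise both edges of some connector are excited. Denote their parameters by $m_i,\omega_i,y_i$, so that $|y_1-y_2|\le C$. By \eqref{tau},
\[
|\log(\omega_1/\omega_2)|\le C/y_1,\qquad|\tau(\omega_1)-\tau(\omega_2)|\le C/(\omega_1y_1).
\]
Since $m_1\asymp\gamma m_2\asymp\omega_1\ell$, \eqref{quant} gives
\[
|m_2\ell_1-m_1\ell_2|\le C\omega_1\ell/y_1\le C\ell/\omega_1^2 .
\]
But $\gamma^2m_2^2-m_1^2$ is a nonzero integer, so
\[
|m_2\ell_1-m_1\ell_2|=\ell_2\,\frac{|\gamma^2m_2^2-m_1^2|}{\gamma m_2+m_1}\ge\frac{c}{\gamma\omega_1}.
\]
Hence $1\le\omega_1\le C\gamma\ell$, which is false for small $\ell$.

\emph{Step 2: a resonance condition.} Constants may now depend on $\gamma,\ell,n$, but not on $W$ or $\eps$. Let $k\le CW^3$ be the number of pendants. For $l\le1/W$ and an integer $m\ge1$, define
\[
Y(m,l)=y(\bar\omega),\qquad\text{where }m\tau(\bar\omega)=l .
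\]
For an excited bridge or pendant $e$, \eqref{tau} and \eqref{quant} give $\bar\omega\asymp\omega_e$ and $|\bar\omega-\omega_e|\le C\omega_e^2/y_e$. Therefore $|\log(Y(m_e,|e|)/y_e)|\le C\omega_e^3/y_e\le C$, and
\begin{equation}\label{Y}
|Y(m_e,|e|)-y_e|\le C\omega_e^3 .
\end{equation}

If some edge is excited, then some hub $v$ has an excited pendant, since the bridge cannot be the only excited edge. Let $e_*$ be an excited pendant at $v$ with the largest $\omega_e$. Put $m=m_{e_*}$ and $\Theta=mW^2$, so that $\omega_{e_*}\asymp\Theta$ and $k\le C\Theta^{3/2}$.

If the bridge $e_0$ is excited, the Kirchhoff condition gives $y_{e_0}\le Cky_{e_*}$. As $y/\omega$ is increasing, $\omega_{e_0}\le Ck\omega_{e_*}$. For large $W$, all excited edges at $v$ therefore satisfy $\omega_e\le\Theta^3$ and $m_e\le\Theta^3$. By \eqref{Y}, the Kirchhoff condition at $v$ implies
\begin{equation}\label{res}
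\Big|Y(m,|e_*|)+\sum_{e\ne e_*}\varsigma_e\,Y(m_e,|e|)\Big|\le\Theta^{11}.
\end{equation}
Here the sum runs over the bridge and the other pendants at $v$, with $\varsigma_e\in\{-1,0,1\}$ and $1\le m_e\le\Theta^3$.

\emph{Step 3: choice of the lengths.} Choose the lengths of the pendants independently and uniformly in $[\delta,\delta+\delta^2]$. On this interval $l\mapsto Y(m,l)$ is monotone, and by \eqref{tau}
\[
|\partial_lY(m,l)|=\frac{y'(\bar\omega)}{m|\tau'(\bar\omega)|}\ge c\,a(\bar\omega)\,\frac{\bar\omega^2}{m}\ge(1+c\eps\Theta^2)^{1/\eps}.
\]
Fix $e_*$, $m$ and the $\varsigma_e,m_e$, and condition on the other lengths. Since $\delta^{-2}\le\Theta^2$, the probability of \eqref{res} is at most $2\Theta^{13}(1+c\eps\Theta^2)^{-1/\eps}$. For each $m$, there are at most $k(2\Theta^3+1)^k$ inequalities of the form \eqref{res}. So the probability that any of them holds is at most
\[
\sum_{m\ge1}(mW^2)^{CW^3}\big(1+c\eps\,m^2W^4\big)^{-1/\eps}.
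\]
For fixed $W$, this series converges when $\eps$ is small. As $\eps\downarrow0$, it decreases to
\[
\sum_{m\ge1}(mW^2)^{CW^3}e^{-cm^2W^4},
\]
which tends to zero as $W\to\infty$.

Fix $W$ so large that this last sum is below $\frac12$ and all the previous requirements hold. Then there is $\eps_0\in(0,1)$ such that the probability is less than $1$ for every $\eps<\eps_0$. For each such $\eps$, some choice of lengths violates all the inequalities \eqref{res}. On the resulting graph no solution has an excited edge. This proves (ii) with $p_0=2+\eps_0$.
\end{proof}

\end{document}
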